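\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BRT}{\mathsf{BRT}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0_2}
\newcommand{\Base}{\mathsf{S}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
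\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bounded Ramsey's theorem for triples\\ with a forbidden hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a finite 3-uniform hypergraph $F$, let $\BRT(F)$ state that every $F$-free 3-uniform hypergraph on $\NN$ has an infinite independent set. We build an $\omega$-model of Ramsey's theorem for pairs ($\RT^2_2$) and weak K\"onig's lemma in which $\BRT(F)$ holds exactly when $F$ is iterated tripartite. If $F$ has at most two tight components, this condition is equivalent to the provability of $\BRT(F)$ from $\RT^2_2$. For arbitrary $F$, it is equivalent to provability from $\RT^2_2$ and the grouping principle for triples, and a hypergraph on nine vertices shows that grouping cannot be omitted. Over $\omega$-models of these three principles, we also characterize all implications between the statements $\BRT(F)$ in terms of finite Ramsey theory.
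\end{abstract}

\section{Introduction}

This article compares Ramsey's theorem for pairs with the statements obtained from Ramsey's theorem for triples by forbidding a finite configuration in one color. Recall that $\RT^n_k$ provides, for each coloring $f : [\NN]^n \to k$, an infinite \emph{homogeneous} set, that is, a set whose $n$-element subsets all have the same color. Bounded Ramsey's theorem $\BRT^3_{2,\ell}$ is the restriction of $\RT^3_2$ to colorings in which no set of size~$\ell$ is homogeneous for color~1. Restrictions of this kind were considered by Frittaion, by Sold\`a~\cite{solda} and by Le Hou\'erou and Patey~\cite{lehouerou}. Patey and Shafer~\cite{ps} proved that no fixed number of applications of $\RT^2_2$ solves $\BRT^3_{2,4}$, and that one application of $\forall k\,\RT^2_k$ does not solve it either. They left open whether every $\omega$-model of $\RT^2_2$ satisfies $\forall \ell\,\BRT^3_{2,\ell}$.

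We ask the same question for every forbidden configuration. A \emph{3-graph} $F$ is a non-empty finite set $V(F)$ of vertices together with a set of 3-element subsets, called edges. We also view a coloring $f : [X]^3 \to 2$ as a possibly infinite 3-graph, whose edges are the triples of color~1. Homogeneous sets for colors 0 and~1 are then called \emph{independent sets} and \emph{cliques}, and $f \uh S$ is the subgraph induced on~$S$. Unless stated otherwise, subgraphs and copies need not be induced. We say that $f$ is \emph{$F$-free} if it contains no copy of~$F$.

\begin{statement}[Bounded Ramsey's theorem for $F$]
$\BRT(F)$: every $F$-free coloring $f : [\NN]^3 \to 2$ has an infinite independent set.
\end{statement}

Thus $\BRT^3_{2,\ell}$ is $\BRT(K_\ell)$, where $K_\ell$ is the complete 3-graph on $\ell$ vertices. Replacing $F$ with a subgraph weakens the statement, and so makes a separation from $\RT^2_2$ harder to obtain.

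\subsection{Reverse mathematics and weakness properties}

Our base theory is $\RCA_0$ (see Simpson~\cite{simpson}), and $\WKL$ denotes weak K\"onig's lemma. By an \emph{$\omega$-model} we always mean an $\omega$-model of $\RCA_0$, identified with a Turing ideal. We write $\Psf \leq_\omega \Qsf$ when $\Psf$ holds in all $\omega$-models of~$\Qsf$. Statements about $\NN$ are applied to other infinite sets through their increasing enumerations.

A \emph{weakness property} is a class $\Wc$ of sets closed downward under $\leq_T$. A problem \emph{preserves} $\Wc$ if, whenever $Z \in \Wc$, each $Z$-computable instance has a solution $Y$ with $Y \oplus Z \in \Wc$. If countably many problems preserve $\Wc$, then adding solutions one at a time places any $Z \in \Wc$ in a countable $\omega$-model $\Mc \subseteq \Wc$ of all of them. For $\WKL$ we use the hyperimmune-free basis theorem of Jockusch and Soare~\cite{js}: every infinite $Z$-computable binary tree has a path $Y$ such that each $Y \oplus Z$-computable function is bounded by a $Z$-computable one.

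\subsection{Products and groupings}

The \emph{product} $G[H]$ of two 3-graphs has vertex set $V(G) \times V(H)$. It has a copy of $H$ on each fiber $\{u\} \times V(H)$, and its other edges are the triples which project onto an edge of~$G$. Let $T_0$ be a single vertex and $T_{k+1} = K_3[T_k]$. For example, $T_2$ consists of three disjoint edges and the 27 triples meeting all three.

\begin{definition}
A 3-graph is \emph{iterated tripartite} if some $T_k$ contains a copy of it. The class of these 3-graphs is denoted by~$\Tc$.
\end{definition}

The \emph{tight components} of a 3-graph are the classes of the least equivalence relation on its edges which relates any two edges sharing two vertices. A 3-graph with exactly one tight component is \emph{tightly connected}.

The class $\Tc$ comes from finite Ramsey theory. Erd\H{o}s and Hajnal~\cite{eh} showed that the Ramsey number $r(F, K_n)$ is polynomially bounded in $n$ when $F \in \Tc$. Conlon et al.~\cite{conlon} conjectured the converse and proved it for at most two tight components, and Gishboliner, Hajebi and Li~\cite{ghl} recently proved it in general. We do not use these estimates.

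Products are closely tied to a principle of Patey and Yokoyama~\cite{py}. A \emph{largeness notion} is a family $\Lc$ of finite sets, closed under finite supersets, such that every infinite set includes a member of~$\Lc$. An \emph{$\Lc$-grouping} for $g : [\NN]^3 \to 2$ is a sequence $B_0 < B_1 < \cdots$ of non-empty members of $\Lc$ such that $g$ is constant on each set $B_i \times B_j \times B_k$ with $i<j<k$. The constant may depend on $i, j, k$.

\begin{statement}[Grouping principle for triples]
$\GP^3_2$: for every largeness notion $\Lc$, every coloring $g : [\NN]^3 \to 2$ has an infinite $\Lc$-grouping.
\end{statement}

Throughout, $\Base$ stands for the system $\WKL + \RT^2_2 + \GP^3_2$.

\subsection{Main contributions}

Our results are of two kinds: comparisons of $\BRT(F)$ with $\RT^2_2$, and comparisons of the statements $\BRT(F)$ with each other.
\bigskip

\emph{Comparison with Ramsey's theorem for pairs}. The main theorem treats all 3-graphs in a single model.

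\begin{theorem}\label{thm:main}
There is an $\omega$-model $\Mc$ of $\Base$ such that, for every 3-graph~$F$,
\[
\Mc \models \BRT(F) \quad\text{if and only if}\quad F \text{ is iterated tripartite.}
\]
Moreover, one computable coloring witnesses all the failures: it has no infinite independent set in $\Mc$, and for each $F \notin \Tc$ it is $F$-free on a cofinite set.
\end{theorem}

The case $F = K_4$ contains both separations of~\cite{ps} and answers the question above negatively. The theorem also applies to $K_4$ minus an edge, to tight cycles of length not divisible by~3, and to the Fano plane. The next theorem shows that its range is optimal for~$\Base$, and for $\RT^2_2$ alone when there are at most two tight components.

\begin{theorem}\label{thm:dichotomy}
For every 3-graph $F$, the following are equivalent:
\begin{itemize}
\item[(1)] $F$ is iterated tripartite;
\item[(2)] $\RCA_0 + \GP^3_2 \vdash \BRT(F)$;
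\item[(3)] $\BRT(F) \leq_\omega \Base$.
\end{itemize}
If $F$ has at most two tight components, they are also equivalent to each of:
\begin{itemize}
\item[(4)] $\RCA_0 + \RT^2_2 \vdash \BRT(F)$;
\item[(5)] $\BRT(F) \leq_\omega \RT^2_2$.
\end{itemize}
\end{theorem}

It is natural to conjecture that (1) and (5) are equivalent for every~$F$. A second construction refutes this.

\begin{theorem}\label{thm:t2}
$\BRT(T_2) \not\leq_\omega \WKL + \RT^2_2$.
\end{theorem}

Since $T_2$ has four tight components, the number two in Theorem~\ref{thm:dichotomy} cannot be raised to four. We do not know whether it can be raised to three, and we do not determine exactly which members of $\Tc$ satisfy~(5).
\bigskip

\emph{Comparison of forbidden hypergraphs}. In Definition~\ref{def:rank} we attach to a sequence $\vec F$ of 3-graphs some classes $\Rc_k(\vec F)$. Roughly, a finite 3-graph lies in $\Rc_k(\vec F)$ if one can keep an edge of it through $k$ successive applications of the finite forms of $\RT^2_2$ and of the statements $\BRT(F_j)$. A class of 3-graphs is \emph{closed} if it is closed under isomorphisms, subgraphs and products.

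\begin{theorem}\label{thm:transfer}
Let $\vec F = F_0, F_1, \dots$ be a finite or infinite sequence of 3-graphs, and let $H$ be a 3-graph. The following are equivalent:
\begin{itemize}
\item[(1)] some $\omega$-model of $\Base$ satisfies every $\BRT(F_j)$ but not $\BRT(H)$;
\item[(2)] some closed class of $H$-free 3-graphs meets $\Rc_k(\vec F)$ for every~$k$.
\end{itemize}
\end{theorem}

This criterion can be made explicit when $H$ is tightly connected and \emph{covering}, which means that any two vertices lie in a common edge. Cliques are examples.

\begin{theorem}\label{thm:covering}
Let $H$ be a covering, tightly connected 3-graph with at least four vertices. There is an $\omega$-model of $\Base$ in which $\BRT(F)$ holds exactly when $F$ is $H$-free. In particular, for every 3-graph $F$, $\BRT(H) \leq_\omega \BRT(F)$ if and only if $F$ contains a copy of~$H$.
\end{theorem}

Patey and Shafer~\cite{ps} already use finite graphs with Ramsey properties to build hard instances of $\BRT^3_{2,4}$. Our weakness property belongs to the line of iterable variants of hyperimmunity developed by Lerman, Solomon and Towsner~\cite{lst}, Patey~\cite{patey} and Liu and Patey~\cite{lp}. Our forcing for $\RT^2_2$ is the usual one, going back to Seetapun and Slaman~\cite{ss} and Cholak, Jockusch and Slaman~\cite{cjs}.

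\begin{remark}
We force directly with triples, because a bound on cliques does not pass to the limit coloring. Cut $\NN$ into finite intervals of unbounded length, and let $x<y<z$ be an edge when $x$ and $y$ share an interval that does not contain~$z$. This coloring is stable and $K_4$-free, yet every interval is homogeneous for color~1 in its limit. So \cite[Lemma~1.2]{ps} fails as stated. That lemma is used neither in the separations of~\cite{ps} nor here.
\end{remark}

\section{Provable cases of $\BRT(F)$}\label{sec:positive}

This section contains the positive implications of Theorem~\ref{thm:dichotomy}.

\subsection{Consequences of the grouping principle}

\begin{lemma}[$\RCA_0 + \GP^3_2$]\label{lem:gp-product}
Let $f : [\NN]^3 \to 2$, and let $X$ be infinite. If every infinite subset of $X$ contains copies of $G$ and of $H$, then every infinite subset of $X$ contains a copy of $G[H]$.
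\end{lemma}
\begin{proof}
Let $Y \subseteq X$ be infinite. The finite subsets of $Y$ containing a copy of $H$ form a largeness notion on~$Y$. Let $B_0 < B_1 < \cdots$ be a corresponding grouping for~$f$. The set $\{\min B_i : i \in \NN\}$ contains a copy of $G$, and the union of the sets $B_i$ meeting this copy contains a copy of $G[H]$.
\end{proof}

\begin{corollary}\label{cor:gp}
If $F \in \Tc$, then $\RCA_0 + \GP^3_2 \vdash \BRT(F)$.
\end{corollary}
\begin{proof}
If $f$ has no infinite independent set, then every infinite set contains a copy of~$K_3$. By Lemma~\ref{lem:gp-product} and external induction on $k$, every infinite set contains a copy of~$T_k$.
\end{proof}

\subsection{Consequences of $\RT^2_2$}

For $t \geq 1$, let $t * F$ be obtained from $F$ by adding two disjoint sets $A, B$ of $t$ new vertices each, and all edges in $A \times B \times V(F)$.

We use the facts that $\RT^2_2$ implies $\BSig$ (Hirst~\cite{hirst}) and $\COH$ (see~\cite{cjs}). By the latter, any $f : [\NN]^3 \to 2$ is \emph{stable} on some infinite set, in the sense that $\lim_z f(x,y,z)$ always exists along that set. Step~2 below adapts the proof that stable Ramsey's theorem for pairs yields diagonally non-computable functions~\cite{hjkls}, and Step~3 is in the spirit of the proof of the free set theorem from Ramsey's theorem~\cite{cghj}.

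\begin{proposition}\label{prop:star}
For every $t \geq 1$ and every 3-graph $F$,
\[
\RCA_0 + \RT^2_2 + \BRT(F) \vdash \BRT(t*F).
\]
\end{proposition}
\begin{proof}
Suppose that $f$ is $(t*F)$-free and has no infinite independent set. By $\BRT(F)$, every infinite set contains a copy of~$F$. We may assume that $f$ is stable.
\medskip

\noindent\textbf{Step 1.}
If $A<B$ are sets of size $t$, then only finitely many $z > B$ are such that $f = 1$ on $A \times B \times \{z\}$, since otherwise these $z$ would span a copy of~$F$. By $\BSig$, we can greedily choose an infinite set containing no such configuration $A<B<z$. We identify this set with~$\NN$. Let $N_{n,z}$ be the set of all $y \in (n,z)$ such that $f(x,y,z) = 1$ for at least $t$ numbers $x \leq n$. Each $t$-element subset of $[0,n]$ accounts for fewer than $t$ such~$y$, so $|N_{n,z}| \leq t2^{n+1}$.
\medskip

\noindent\textbf{Step 2.}
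Let $s_n = t2^{n+3}$, and code a finite set $\rho$ by $\sum_{x \in \rho} 2^x$. For each $z$, define $c(\cdot,z) : [0,z) \to 2$ as follows. Go through the pairs $(n,y)$ with $y \in N_{n,z}$, in non-decreasing order of~$n$. If $y$ codes a set of size $s_n$, give the colors 0 and~1 to two of its elements which are still uncolored. These exist because $2\sum_{j \leq n} |N_{j,z}| < s_n$. At the end, give color~0 to the remaining numbers.

Let $U$ be an infinite $c$-homogeneous set, and let $d(n) > n$ be the code of its first $s_n$ elements. Then $d(n) \notin N_{n,z}$ for every $z \in U$ above $d(n)$. By stability and $\BSig$, $d(n) \notin N_{n,z}$ for all sufficiently large~$z$. Using $\BSig$ again, thin out $\{0, d(0), d(d(0)), \dots\}$ to an infinite set $Y$ such that, for all $y<z$ in $Y$, fewer than $t$ elements $x<y$ of $Y$ satisfy $f(x,y,z)=1$.
\medskip

\noindent\textbf{Step 3.}
For $y<z$ in $Y$, define $c'(y,z) < t$, by recursion on $y$, as the least number which differs from $c'(x,z)$ for all $x<y$ in $Y$ with $f(x,y,z)=1$. Since $t$ is standard, $\RT^2_2$ gives an infinite $c'$-homogeneous subset of~$Y$. This set is independent for $f$, a contradiction.
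\end{proof}

A \emph{splitting} of a 3-graph $F$ is a non-constant map $\chi : V(F) \to 3$ which is constant or injective on each edge.

\begin{lemma}\label{lem:splitting}
$F \in \Tc$ if and only if every subgraph of $F$ with at least two vertices has a splitting.
\end{lemma}
\begin{proof}
View the vertices of $T_k$ as ternary strings of length~$k$. The first coordinate on which the vertices of a subgraph do not all agree is a splitting of that subgraph. The converse follows by induction on $|V(F)|$: if each class of a splitting embeds in $T_k$, then $F$ embeds in $T_{k+1}$.
\end{proof}

\begin{corollary}\label{cor:two-components}
If $F \in \Tc$ has at most two tight components, then $\RCA_0 + \RT^2_2 \vdash \BRT(F)$.
\end{corollary}
\begin{proof}
If $E$ has no edges, then $\BRT(E)$ holds vacuously. By Proposition~\ref{prop:star}, it therefore suffices to embed $F$ in some $t*(t*E)$ with $E$ edgeless. Isolated vertices can be absorbed by increasing $t$, so assume there are none.

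A splitting is either injective on all edges of a given tight component, or constant on all its vertices. Splitting a tight component by itself thus shows that it is tripartite, that is, some map to $3$ is injective on each of its edges. Now let $\chi$ be a splitting of~$F$. If $\chi$ is constant on at most one component, then at most one class of $\chi$ spans an edge, and that class induces a tripartite 3-graph. Otherwise the two components lie in different classes, so $F$ is tripartite. In both cases $F$ embeds as required.
\end{proof}

\section{Finite hypergraphs with Ramsey properties}\label{sec:finite}

\begin{definition}\label{def:rank}
Let $\vec F$ be a finite or infinite sequence of 3-graphs, possibly empty. The classes $\Rc_k = \Rc_k(\vec F)$ are defined inductively. A 3-graph is in $\Rc_0$ if it has an edge. A 3-graph $G$ is in $\Rc_{k+1}$ if
\begin{itemize}
\item[(R1)] every 2-coloring of $[V(G)]^2$ has a homogeneous set $S$ with $G \uh S \in \Rc_k$;
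\item[(R2)] for each term $F_j$ with $j \leq k$, every $F_j$-free 3-graph on $V(G)$ has an independent set $S$ with $G \uh S \in \Rc_k$.
\end{itemize}
\end{definition}

For fixed $k$, the class $\Rc_k$ is decidable. By induction it is closed under adding vertices and edges, and hence $\Rc_{k+1} \subseteq \Rc_k$.

\begin{lemma}\label{lem:delete}
Deleting a vertex from a member of $\Rc_{k+1}$ leaves a member of~$\Rc_k$. In particular, members of $\Rc_k$ have at least $k+3$ vertices.
\end{lemma}
\begin{proof}
Color pairs according to whether they contain the given vertex. A homogeneous set of size at least~3 omits that vertex, so (R1) applies.
\end{proof}

Given a closed class $\Cc$ and $s \geq 1$, let $\Cc^{(s)}$ be the class of 3-graphs all of whose subgraphs with at most $s$ vertices belong to~$\Cc$.

\begin{lemma}\label{lem:local}
$\Cc^{(s)}$ is a decidable closed class including~$\Cc$.
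\end{lemma}
\begin{proof}
Only closure under products needs an argument. A set of at most $s$ vertices of $G[H]$ lies in $(G \uh S)[H \uh S']$, where $S$ and $S'$ are its two projections, and these have size at most~$s$.
\end{proof}

\subsection{Locally iterated tripartite hypergraphs}

The class $\Tc$ is closed, since $T_k[T_l] \cong T_{k+l}$. We need two further closure properties. A \emph{homomorphism} of 3-graphs is a map on vertices sending each edge onto an edge.

\begin{lemma}\label{lem:closure}\
\begin{itemize}
\item[(i)] If $F$ has a homomorphism $\pi$ to a member of $\Tc$, then $F \in \Tc$.
\item[(ii)] If $G_0, G_1 \in \Tc$ share at most two vertices, then $G_0 \cup G_1 \in \Tc$.
\end{itemize}
\end{lemma}
\begin{proof}
Both hypotheses pass to subgraphs. By Lemma~\ref{lem:splitting}, it is enough to find a splitting of the whole 3-graph when it has at least two vertices.

(i) If $\pi$ is constant, then $F$ has no edges and any non-constant map works. Otherwise, compose $\pi$ with a splitting of the subgraph induced on its range.

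(ii) Let $W$ be the set of common vertices. If $W = V(G_i)$ for some $i$, then the union is $G_{1-i}$. If $W = \emptyset$, give the value $i$ to $V(G_i)$. In the remaining case each $G_i$ has a splitting~$\chi_i$. If some $\chi_i$ is constant on $W$, extend it by that constant to $V(G_{1-i})$. If not, then $|W|=2$ and both maps are injective on~$W$. After a permutation of the values of $\chi_1$ they agree on $W$, and their union is a splitting.
\end{proof}

Write $D \to G$ if every 2-coloring of $[V(D)]^2$ has a homogeneous set $S$ such that $D \uh S$ contains a copy of~$G$. The next proof is an instance of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{nr-partite}, iterated as in Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn}.

\begin{proposition}\label{prop:sparse}
For every $s \geq 1$ and $G \in \Tc^{(s)}$, there is some $D \in \Tc^{(s)}$ with $D \to G$. Consequently, if $\vec F$ is empty, then $\Tc^{(s)}$ meets every~$\Rc_k$.
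\end{proposition}
\begin{proof}
We find $D \in \Tc^{(t)}$ with $D \to G$ by induction on $t \leq s$. For $t=1$, a large complete 3-graph works by the finite Ramsey theorem. Suppose that $D$ works for some $t<s$. Call \emph{picture} a 3-graph $P \in \Tc^{(t+1)}$ equipped with a homomorphism $\pi$ to~$D$. Let $P_0$ be a disjoint union of copies of $G$, one for each embedding of $G$ in $D$, with $\pi$ given by these embeddings. It is a picture by Lemma~\ref{lem:closure}(ii).
\medskip

\noindent\textbf{Construction.}
We treat each pair $\{u,v\}$ of vertices of $D$ in turn. Let $(P,\pi)$ be the current picture, $A = \pi^{-1}(u)$ and $B = \pi^{-1}(v)$. If $A$ or $B$ is empty, do nothing. Otherwise, by the bipartite Ramsey theorem, choose disjoint finite sets $A', B'$ such that every 2-coloring of $A' \times B'$ is constant on some $A'' \times B''$ with $|A''| = |A|$ and $|B''| = |B|$. For each pair of injections of $A$ into $A'$ and of $B$ into $B'$, attach a copy of $P$ to $A' \cup B'$ along these injections, all its other vertices being new. Let $P'$ be the union. Define $\pi'$ to be $u$ on $A'$, $v$ on $B'$, and $\pi$ on each copy. This is a homomorphism.

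We check that $P' \in \Tc^{(t+1)}$. Let $S$ be a set of at most $t+1$ vertices. If $\pi'$ is not injective on $S$, then $D \uh \pi'(S) \in \Tc$, so $P' \uh S \in \Tc$ by Lemma~\ref{lem:closure}(i). Otherwise $W = S \cap (A' \cup B')$ has at most two elements. Starting from $W$, we obtain $P' \uh S$ by adding the restrictions to $S$ of the copies of $P$, one at a time. Each belongs to $\Tc$ and meets the preceding union inside~$W$. So $P' \uh S \in \Tc$ by Lemma~\ref{lem:closure}(ii).
\medskip

\noindent\textbf{Verification.}
Let $c$ be a 2-coloring of the pairs of the last picture. Going backward through the construction, choose at each step a copy of the previous picture in which $c$ is constant on $A \times B$. We reach a copy of $P_0$ and a coloring $\bar c : [V(D)]^2 \to 2$ such that, in this copy, $c(x,y) = \bar c(\pi(x),\pi(y))$ whenever $\pi(x) \neq \pi(y)$. Some embedding of $G$ in $D$ has a $\bar c$-homogeneous range, and the corresponding copy of $G$ in $P_0$ is $c$-homogeneous. Thus the last picture works for $t+1$.

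For the final assertion, note that $K_3 \in \Tc^{(s)} \cap \Rc_0$, and that if $\vec F$ is empty, then $G \in \Rc_k$ and $D \to G$ imply $D \in \Rc_{k+1}$.
\end{proof}

\subsection{Omitting a covering hypergraph}

An \emph{ordered} 3-graph has a linear order on its vertices. In the following theorem, copies of $A$ and $B$ are induced and order-preserving.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{nr,nr-partite}]\label{thm:nr}
Let $H$ be a covering 3-graph. For all ordered $H$-free 3-graphs $A$ and $B$, there is an ordered $H$-free 3-graph $C$ such that every 2-coloring of the copies of $A$ in $C$ is constant on those lying in some copy of~$B$.
\end{theorem}

\begin{proposition}\label{prop:covering}
Let $H$ be covering and tightly connected, with at least four vertices, and let $\vec F$ consist of $H$-free 3-graphs. The class of $H$-free 3-graphs is closed and meets every $\Rc_k(\vec F)$.
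\end{proposition}
\begin{proof}
Consider a copy of $H$ in a product $G[G']$. If it meets each fiber at most once, it projects to a copy in~$G$. Otherwise two of its vertices share a fiber, and an edge through them lies in this fiber. By tight connectedness, the whole copy lies there. Hence the class is closed.

It contains $K_3 \in \Rc_0$. Given an $H$-free $G \in \Rc_k$, let $B$ be an ordered disjoint union of $G$, the $F_j$ with $j \leq k$, and an edgeless 3-graph larger than these~$F_j$. Then $B$ is $H$-free. Apply Theorem~\ref{thm:nr} three times in succession, taking for $A$ an edge, an edgeless triple and a pair. The resulting $H$-free 3-graph $C$ satisfies (R1). Moreover, any $g : [V(C)]^3 \to 2$ is constant on the edges and constant on the non-edges of some copy of~$B$. If $g$ is $F_j$-free for some $j \leq k$, both constants are~0, so this copy is independent for~$g$. Thus (R2) holds and $C \in \Rc_{k+1}$.
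\end{proof}

\section{Preserving Ramsey configurations of intervals}\label{sec:preservation}

Fix a sequence $\vec F$, with its classes~$\Rc_k$. In this section we turn finite hypergraphs into $\omega$-models, as follows.

\begin{theorem}\label{thm:model}
Let $G_0, G_1, \dots$ be a computable sequence of 3-graphs having a term in every~$\Rc_k$. There are a computable $f : [\NN]^3 \to 2$ and numbers $t_0 = 0, t_1, t_2, \dots$ such that
\begin{itemize}
\item[(i)] any closed class containing $G_n, G_{n+1}, \dots$ contains all finite subgraphs of $f \uh [t_n,\infty)$;
\item[(ii)] some $\omega$-model of $\Base$ and of every $\BRT(F_j)$ contains no infinite independent set for~$f$.
\end{itemize}
\end{theorem}

An \emph{array} is a sequence $\vec I = (I_0 < \dots < I_{m-1})$ of non-empty finite intervals with $m \leq \min I_0$. It is \emph{$h$-long}, for a partial function $h$, if $h(\min I_j)\halts \leq \max I_j$ for all $j<m$. Both notions pass to subsequences. Let $f/\vec I$ be the 3-graph on $\{0,\dots,m-1\}$ in which $\{i,j,l\}$ is an edge when $f=1$ on $I_i \times I_j \times I_l$.

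\begin{definition}
Fix $f : [\NN]^3 \to 2$. A \emph{$k$-witness} for $h$ is an $h$-long array $\vec I$ with $f/\vec I \in \Rc_k$. The weakness property $\Wc_f$ consists of the sets $Z$ such that every total $Z$-computable function has a $k$-witness for every~$k$.
\end{definition}

No infinite set $U \in \Wc_f$ is independent for~$f$. Indeed, let $h(a)$ be the least element of $U \cap [a,\infty)$. Then $U$ meets every interval of a $0$-witness for $h$, and so contains an edge. Note also that $\WKL$ preserves $\Wc_f$, by the hyperimmune-free basis theorem.

\subsection{The computable instance}

\begin{proposition}\label{prop:instance}
Under the hypothesis of Theorem~\ref{thm:model}, there are a computable $f$ and numbers $t_n$ with $t_0=0$ such that (i) holds and $\emptyset \in \Wc_f$.
\end{proposition}
\begin{proof}
List the pairs $(n,e)$ with $e \leq n$ lexicographically as $(n_i,e_i)_{i \in \NN}$. Let $P_i = G_{n_i}$, with vertex set $\{0,\dots,m_i-1\}$.
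\medskip

\noindent\textbf{Construction.}
We compute a lexicographically non-decreasing sequence of finitely supported elements $\alpha_s \in \prod_i V(P_i)$, starting with the zero sequence. For $s \geq m_i$, let $a_i(s)$ be the least $a \geq m_i$ with $\alpha_a \uh (i+1) = \alpha_s \uh (i+1)$. An index $i \leq s$ \emph{requires attention} at stage $s$ if $m_i \leq s$, $\alpha_s(i) < m_i-1$, and $\Phi_{e_i}(a_i(s))$ halts within $s$ steps with a value at most~$s$. For the least such $i$, obtain $\alpha_{s+1}$ from $\alpha_s$ by adding~1 to coordinate $i$ and resetting all later coordinates to~0. If there is no such $i$, let $\alpha_{s+1} = \alpha_s$.

Declare $\{x,y,z\}$ to be an edge of $f$ if there is a coordinate where $\alpha_x,\alpha_y,\alpha_z$ do not all agree and, for the first such coordinate $i$, $\{\alpha_x(i),\alpha_y(i),\alpha_z(i)\}$ is an edge of~$P_i$.
\medskip

\noindent\textbf{Verification.}
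Fix $i$. The sequence $\alpha_s \uh i$ is non-decreasing and has finite range. Let $t$ be the first stage at which it takes its final value. For $u \geq \max(i,t)$, the map $x \mapsto (\alpha_x(i),\dots,\alpha_x(u),x)$ embeds $f \uh [t,u]$ in $P_i[P_{i+1}[\cdots P_u[E]\cdots]]$, where $E$ is edgeless. A closed class with a member on two vertices contains all edgeless 3-graphs, and the $G_n$ have unbounded size by Lemma~\ref{lem:delete}. So (i) holds if $t_n$ is the stage $t$ associated with the first $i$ such that $n_i = n$. In particular $t_0 = 0$.

Next, $\alpha_t(i)=0$, and no index below $i$ requires attention from stage $t$ on. Suppose that $\Phi_{e_i}$ is total. Then the sets
\[
I_j = \{ s \geq \max(t,m_i) : \alpha_s(i) = j \} \qquad (j<m_i)
\]
are consecutive non-empty intervals. For $j<m_i-1$, the index $i$ acts at stage $\max I_j$, so $\Phi_{e_i}(\min I_j) \leq \max I_j$. The last interval is infinite. Truncating it far enough, we get a $\Phi_{e_i}$-long array with $f/\vec I = P_i$. Finally, by Lemma~\ref{lem:delete}, for all $e$ and $k$ there is some $n \geq e$ with $G_n \in \Rc_k$. Hence $\emptyset \in \Wc_f$.
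\end{proof}

For the rest of this section, $f$ is this computable coloring.

\subsection{A common notion of forcing}\label{sec:forcing}

The three remaining preservation proofs share their main steps. Fix $r \in \{2,3\}$, a countable $\omega$-model $\Mc$ of $\WKL + \RT^{r-1}_2$, a set $Z \in \Mc$ and a coloring $g : [\NN]^r \to 2$ in~$\Mc$. A \emph{reservoir} is an infinite set in~$\Mc$.
\bigskip

\noindent\textbf{Indiscernibility.}
Let $P$ be finite. A set $E$ disjoint from $P$ is \emph{indiscernible over} $P$ if, for each $p \subseteq P$ with $0<|p|<r$, the color $g(p \cup q)$ is the same for all $q \in [E]^{r-|p|}$. This asks for homogeneity for at most $2^{|P|}$ colorings of arity below~$r$. So every reservoir has a sub-reservoir above $P$ which is indiscernible over~$P$.

A sequence $E_0<\dots<E_{m-1}$ of finite sets is \emph{canonical} if, for $r$-element sets $p \subseteq \bigcup_j E_j$ not included in a single $E_j$, the color $g(p)$ depends only on the sequence $(|p \cap E_j|)_{j<m}$.

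\begin{lemma}\label{lem:canonical}
Let $X$ be a reservoir and $(\Lc_a)_{a \in \NN} \in \Mc$ be a sequence of families of non-empty finite sets, such that every sub-reservoir of $X$ includes a member of each~$\Lc_a$. There is a function $h \in \Mc$ such that, for every $h$-long array $\vec I$, there is a canonical sequence of sets $E_j \subseteq X \cap I_j$ with $E_j \in \Lc_{\min I_j}$.
\end{lemma}
\begin{proof}
Let $h(a)$ be the least $b$ with the following property: given $2^{3a}$ many 2-colorings of $[X \cap [a,b]]^n$ for each $1 \leq n<r$, some member of $\Lc_a$ included in $X \cap [a,b]$ is homogeneous for all of them. If there were no such $b$, then $\WKL$ would give colorings of $X \cap [a,\infty)$ in $\Mc$ with no common homogeneous set in~$\Lc_a$. This is impossible, as they have a common homogeneous reservoir. So $h$ is total, and it belongs to~$\Mc$.

Let $\vec I$ be an $h$-long array of length $m$, and $a_j = \min I_j$. We choose $E_{m-1},\dots,E_0$ in this order. Let $P_j$ consist of $[0,a_j)$ and the first two elements of each $E_l$ with $l>j$ (or its only element). Then $|P_j| \leq a_j + 2m \leq 3a_j$, so we can choose $E_j \subseteq X \cap I_j$ in $\Lc_{a_j}$, indiscernible over~$P_j$.

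Consider an $r$-element set $p \subseteq \bigcup_j E_j$ meeting at least two of the~$E_j$. For $j = m-1,\dots,0$ in turn, replace $p \cap E_j$ with the first $|p \cap E_j|$ elements of~$E_j$. At each step, the rest of the set is a non-empty subset of $P_j$, so the color does not change. The final set depends only on $(|p \cap E_j|)_{j<m}$.
\end{proof}
\medskip

\noindent\textbf{Notion of forcing.}
We use one of the following two kinds of \emph{blocks} and \emph{stems}.
\begin{itemize}
\item[(a)] For a color $i<2$: blocks are singletons, and stems are finite $g$-homogeneous sets for color~$i$.
\item[(b)] For $r=3$ and a family $\Lc \in \Mc$: blocks are non-empty members of $\Lc$ with no non-empty proper initial segment in $\Lc$, and stems are unions of finite $\Lc$-groupings for $g$ made of blocks.
\end{itemize}
In both cases $\emptyset$ is a stem, a stem decomposes uniquely into an increasing sequence of blocks, and the union of an initial part of this sequence is a stem.

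A \emph{condition} is a pair $(\sigma,X)$, where $\sigma$ is a stem, $X > \sigma$ is a reservoir, and $\sigma \cup \tau$ is a stem for every stem $\tau \subseteq X$. A condition $(\tau,Y)$ is \emph{inside} $X$ if $\tau \cup Y \subseteq X$. The \emph{extensions} of $(\sigma,X)$ are the pairs $(\sigma \cup \tau,Y)$, where $(\tau,Y)$ is a condition inside~$X$. They are conditions, and extension is transitive. A reservoir is \emph{extendible} if inside each of its sub-reservoirs there is a condition with a non-empty stem. Below a condition with an extendible reservoir, the union $U$ of the stems of a sufficiently generic filter is infinite.

\begin{lemma}\label{lem:two-blocks}
Let $\rho$ be a stem and $Y>\rho$ be a reservoir indiscernible over~$\rho$. If $\rho \cup \tau$ is a stem for some stem $\tau \subseteq Y$ with at least two blocks, then $(\rho,Y)$ is a condition.
\end{lemma}
\begin{proof}
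In case (a), indiscernibility gives color $i$ to all $r$-element subsets of $\rho \cup Y$ meeting both $\rho$ and~$Y$. In case (b), it shows that $g$ is constant on $B \times B' \times Y$ for all blocks $B<B'$ of $\rho$, and on $B \times [Y]^2$ for each block $B$ of~$\rho$.
\end{proof}
\medskip

\noindent\textbf{Forcing totality.}
Let $\Psi$ be a Turing functional relative to~$Z$. For a finite set $\sigma$, we write $\Psi^\sigma(a)\halts$ if the computation halts with running time, queries and output at most $\max \sigma$. This persists in end-extensions of~$\sigma$. A condition \emph{forces $\Psi$ total} if, for every $a$, each of its extensions has a further extension $(\sigma',X')$ with $\Psi^{\sigma'}(a)\halts$. If a condition does not force $\Psi$ total, then it has an extension ensuring that $\Psi^U$ is partial.

\begin{definition}
A non-empty stem $\tau \subseteq X \cap [a,\infty)$ is \emph{$a$-good} for $(\sigma,X)$ and $\Psi$ if $\Psi^{\sigma \cup \rho \cup \tau}(a)\halts$ for every stem $\rho \subseteq X \cap [0,a)$ such that $\rho \cup \tau$ is a stem.
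\end{definition}

The set of pairs $(a,\tau)$ such that $\tau$ is $a$-good belongs to~$\Mc$. A good stem works whichever compatible stem is placed before it. This is what allows us to choose stems from right to left, as in Lemma~\ref{lem:canonical}.

\begin{lemma}\label{lem:good}
Suppose that $X$ is extendible and $(\sigma,X)$ forces $\Psi$ total. For every $a$, every sub-reservoir $Y$ of $X$ includes an $a$-good stem.
\end{lemma}
\begin{proof}
Shrink $Y$ so that it is indiscernible over $[0,a)$. Let $\rho_1,\dots,\rho_n$ list the stems $\rho \subseteq X \cap [0,a)$ for which $(\rho,Y)$ is a condition. By extendibility, there is a condition $(\tau_0,Y_0)$ inside $Y$ whose stem has at least two blocks. Given a condition $(\tau_{j-1},Y_{j-1})$ inside $Y$, the pair $(\sigma \cup \rho_j \cup \tau_{j-1},Y_{j-1})$ extends $(\sigma,X)$. Hence $(\tau_{j-1},Y_{j-1})$ has an extension $(\tau_j,Y_j)$ with $\Psi^{\sigma \cup \rho_j \cup \tau_j}(a)\halts$.

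If $\rho \subseteq X \cap [0,a)$ and $\rho \cup \tau_n$ are stems, then $\rho$ is some $\rho_j$ by Lemma~\ref{lem:two-blocks}. Since $\tau_n$ end-extends $\tau_j$, it follows that $\tau_n$ is $a$-good.
\end{proof}
\medskip

\noindent\textbf{Requirements.}
For $e,k \in \NN$, define a functional $\Psi_{e,k}$ as follows. With oracle $U$ and input $a$, it first computes $\Phi_e^{U \oplus Z}$ on $[0,a]$. If this finite function has a $k$-witness whose intervals lie in $[0,a)$, it diverges. Otherwise it outputs $\Phi_e^{U \oplus Z}(a)$. Thus $U \oplus Z \in \Wc_f$ if and only if no $\Psi_{e,k}^U$ is total.

\begin{lemma}\label{lem:key}
Let $\vec I$ be an array of length $m$ with $f/\vec I \in \Rc_{k+1}$. For each $j<m$, let $\tau_j \subseteq I_j$ be $(\min I_j)$-good for $(\sigma,X)$ and $\Psi_{e,k}$. Then $\bigcup_{j<m} \tau_j$ is not a stem.
\end{lemma}
\begin{proof}
Suppose it is. Then each $\tau_0 \cup \dots \cup \tau_j$ is a stem. Let $\eta = \sigma \cup \bigcup_{j<m} \tau_j$. By goodness, $\Psi_{e,k}^\eta(\min I_j)\halts \leq \max \tau_j \leq \max I_j$ for every $j<m$. By Lemma~\ref{lem:delete}, $(I_0,\dots,I_{m-2})$ is then a $k$-witness for $\Phi_e^{\eta \oplus Z}$. It lies below $\min I_{m-1}$, so $\Psi_{e,k}^\eta(\min I_{m-1})$ diverges, a contradiction.
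\end{proof}

\subsection{$\RT^2_2$ preserves $\Wc_f$}

\begin{proposition}\label{prop:rt22}
$\RT^2_2$ preserves $\Wc_f$.
\end{proposition}
\begin{proof}
Let $Z \in \Wc_f$ compute $g : [\NN]^2 \to 2$, and let $\Mc \subseteq \Wc_f$ be a countable $\omega$-model of $\WKL$ containing~$Z$. We may assume that no reservoir is $g$-homogeneous. Then for each $i<2$, each reservoir $X$ contains some $x$ such that $Y = \{y \in X : y>x \wedge g(x,y)=i\}$ is infinite, since otherwise $g \oplus X$ would compute an infinite homogeneous set for color $1-i$. As $(\{x\},Y)$ is a condition for color $i$, every reservoir is extendible for both colors.

We force with triples $(\sigma_0,\sigma_1,X)$ such that $(\sigma_i,X)$ is a condition for color $i$, ordered by extension on both sides. An extension of one side yields an extension of the triple, leaving the other stem unchanged. A sufficiently generic filter gives infinite homogeneous sets $U_0$ and~$U_1$. It suffices to show that, for all $e_0,k_0,e_1,k_1$, there is no triple in which $(\sigma_i,X)$ forces $\Psi_{e_i,k_i}$ total for both $i<2$. Indeed, $\Psi^{U_0}_{e_0,k_0}$ and $\Psi^{U_1}_{e_1,k_1}$ are then never both total, so $U_i \oplus Z \in \Wc_f$ for some~$i$.

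Suppose that $(\sigma_0,\sigma_1,X)$ is such a triple. Let $\Lc_a$ consist of the finite sets which include an $a$-good stem for each side. By Lemma~\ref{lem:good}, Lemma~\ref{lem:canonical} applies and gives $h \in \Mc$. Let $k = \max(k_0,k_1)$. Since $\Mc \subseteq \Wc_f$, the function $h$ has a $(k+2)$-witness~$\vec I$. Let $(E_j)$ be the resulting canonical sequence, and color $\{j,l\}$ with the value of $g$ on $E_j \times E_l$. By (R1), there is a set $S$, homogeneous for some color $i$, with $(f/\vec I) \uh S \in \Rc_{k+1} \subseteq \Rc_{k_i+1}$. For $j \in S$, let $\tau_j \subseteq E_j$ be $(\min I_j)$-good for side~$i$. Then $\bigcup_{j \in S} \tau_j$ is $g$-homogeneous for color $i$, contradicting Lemma~\ref{lem:key} for the array $(I_j)_{j \in S}$.
\end{proof}

Consequently, every $Z \in \Wc_f$ lies in a countable $\omega$-model $\Mc \subseteq \Wc_f$ of $\WKL + \RT^2_2$. We may therefore use Section~\ref{sec:forcing} with $r=3$.

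\subsection{$\GP^3_2$ and $\BRT(F_n)$ preserve $\Wc_f$}

We regard $\GP^3_2$ as the following problem. An instance is a pair $(g,\Lc)$, with $\Lc$ closed under finite supersets. A solution is either an infinite $\Lc$-grouping for $g$, or an infinite set including no member of~$\Lc$.

\begin{proposition}\label{prop:gp}
$\GP^3_2$ preserves $\Wc_f$.
\end{proposition}
\begin{proof}
Let $Z \in \Wc_f$ compute $(g,\Lc)$, and let $\Mc \subseteq \Wc_f$ be a countable $\omega$-model of $\WKL + \RT^2_2$ containing~$Z$. We use stems of kind~(b). We may assume that every reservoir includes a member of $\Lc$, and hence a block.

Every reservoir is extendible. Indeed, by $\WKL$, a reservoir $X$ has a finite subset $P$ such that each partition of $P$ into two parts has a part including a block. Take a reservoir $Y \subseteq X$ above $P$ and indiscernible over $P$, and partition $P$ according to the value of $g$ on $\{x\} \times [Y]^2$. If $B$ is a block included in one part, then $(B,Y)$ is a condition.

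Suppose that some condition forces $\Psi_{e,k}$ total. By Lemma~\ref{lem:good}, we may apply Lemma~\ref{lem:canonical} to the families of $a$-good stems. Take a $(k+1)$-witness for the resulting function~$h$. We obtain a canonical sequence of good stems. Its union is a stem: $g$ is constant on the product of three blocks from the same stem by definition, and on the product of any other three distinct blocks by canonicity. This contradicts Lemma~\ref{lem:key}. Hence a sufficiently generic $U$ satisfies $U \oplus Z \in \Wc_f$, and $U \oplus Z$ computes the infinite grouping formed by the blocks of~$U$.
\end{proof}

\begin{proposition}\label{prop:brt}
For each term $F_n$ of $\vec F$, $\BRT(F_n)$ preserves $\Wc_f$.
\end{proposition}
\begin{proof}
Let $Z \in \Wc_f$ compute an $F_n$-free coloring $g$, and let $\Mc$ be as in the previous proof. We use stems of kind~(a) for color~0. Let $\ell \geq 3$ be least such that some reservoir $X_0$ contains no $g$-clique of size~$\ell$. Then every reservoir contains a clique of size $\ell-1$, pairs being cliques vacuously. We force below $(\emptyset,X_0)$.

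Let $x \in X_0$, and let $Y \subseteq X_0$ be a reservoir above $x$ and indiscernible over~$\{x\}$. Since $Y$ contains a clique of size $\ell-1$, the value of $g$ on $\{x\} \times [Y]^2$ is~0. So $(\{x\},Y)$ is a condition. It follows that $X_0$ is extendible.

Suppose that some condition $(\sigma,X)$ forces $\Psi_{e,k}$ total. Let $\Lc_a$ consist of the finite sets including both an $a$-good stem and a $g$-clique of size $\ell-1$. Lemmas~\ref{lem:good} and~\ref{lem:canonical} give a function $h \in \Mc$. Let $k' = \max(n,k+1)$, let $\vec I$ be a $(k'+1)$-witness for $h$, and let $(E_j)$ be the resulting canonical sequence.

For $j \neq l$, the coloring $g$ is constant on $[E_j]^2 \times E_l$. This constant is~0, as otherwise a clique in $E_j$ and a point of $E_l$ would form a clique of size $\ell$ in~$X_0$. The values of $g$ on products of three distinct sets $E_j$ define a 3-graph on the indices. It is isomorphic to the restriction of $g$ to the minima of the $E_j$, and is therefore $F_n$-free. By (R2), it has an independent set $S$ with $(f/\vec I) \uh S \in \Rc_{k'} \subseteq \Rc_{k+1}$. If $\tau_j \subseteq E_j$ is $(\min I_j)$-good for each $j \in S$, then $\bigcup_{j \in S} \tau_j$ is independent for $g$, contradicting Lemma~\ref{lem:key}.

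Hence a sufficiently generic $U$ is an infinite independent set for $g$ with $U \oplus Z \in \Wc_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Take $f$ from Proposition~\ref{prop:instance}. By Propositions~\ref{prop:rt22}, \ref{prop:gp} and~\ref{prop:brt}, and since $\WKL$ preserves $\Wc_f$, some $\omega$-model of $\Base$ and of every $\BRT(F_j)$ is included in~$\Wc_f$. No infinite member of $\Wc_f$ is independent for~$f$.
\end{proof}

\section{The classification theorems}

We now combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vec F$ be empty. By Proposition~\ref{prop:sparse}, an exhaustive search computes 3-graphs $G_n \in \Tc^{(n+1)} \cap \Rc_n$. Let $f$, $(t_n)$ and $\Mc$ be given by Theorem~\ref{thm:model}. If $F \in \Tc$, then $\Mc \models \BRT(F)$ by Corollary~\ref{cor:gp}. Suppose that $F \notin \Tc$ has $n$ vertices. The closed class $\Tc^{(n)}$ contains $G_n, G_{n+1}, \dots$ and does not contain~$F$. So $f \uh [t_n,\infty)$ is $F$-free, and it has no infinite independent set in~$\Mc$.
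\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Corollary~\ref{cor:gp} gives $(1) \Rightarrow (2)$, and Corollary~\ref{cor:two-components} gives $(1) \Rightarrow (4)$ under the additional hypothesis. The implications $(2) \Rightarrow (3)$ and $(4) \Rightarrow (5) \Rightarrow (3)$ are immediate, and $(3) \Rightarrow (1)$ follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $s = |V(H)|$.

$(2) \Rightarrow (1)$. If $\Cc$ satisfies (2), then so does the decidable class $\Cc^{(s)}$, by Lemma~\ref{lem:local}. Apply Theorem~\ref{thm:model} to a computable enumeration of it. As $t_0=0$, the resulting coloring is $H$-free.

$(1) \Rightarrow (2)$. Let $\Mc$ be as in (1), and let $f \in \Mc$ be $H$-free with no independent reservoir. Choose a reservoir $X$ which minimizes the number of isomorphism types of subgraphs of $f \uh X$ with at most $s$ vertices. Let $\Cc$ be the class of 3-graphs having a copy in every sub-reservoir of~$X$. By Lemma~\ref{lem:gp-product} in $\Mc$, this class is closed. So $\Cc^{(s)}$ is a closed class of $H$-free 3-graphs. By the choice of $X$, it contains all finite subgraphs of $f \uh X$.

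It remains to show, by induction on $k$, that every reservoir $Y$ has a finite subset $S$ with $f \uh S \in \Rc_k$. For $k=0$, this says that $Y$ is not independent. Assume it for~$k$. If no finite initial segment of $Y$ satisfied (R1), then $\WKL$ would give a 2-coloring of $[Y]^2$ in $\Mc$ with no finite homogeneous set $S$ such that $f \uh S \in \Rc_k$. A homogeneous reservoir would contradict the induction hypothesis. The same argument, with the tree of $F_j$-free 3-graphs and with $\BRT(F_j)$ in place of $\RT^2_2$, gives (R2) for each $j \leq k$. Each of these finitely many clauses persists in longer initial segments, so some initial segment of $Y$ induces a member of $\Rc_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Let $\vec F$ list all $H$-free 3-graphs. By Proposition~\ref{prop:covering} and Theorem~\ref{thm:transfer}, some $\omega$-model of $\Base$ satisfies $\BRT(F)$ for every $H$-free $F$, but not $\BRT(H)$. If $F$ contains a copy of $H$, then $\BRT(F)$ implies $\BRT(H)$, and so fails in this model.
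\end{proof}

\section{$\RT^2_2$ does not imply $\BRT(T_2)$}

We finally prove Theorem~\ref{thm:t2}. By Corollary~\ref{cor:gp}, we need a weakness property which $\GP^3_2$ does not preserve. We index countably many hyperimmunity requirements by finite sets. Each application of $\RT^2_2$ may destroy some of them, provided that enough remain.

\subsection{The instance}

Let $d$ be a function from $\NN$ to finite sets. A finite set $A$ \emph{survives} $Z$ if, for every total $Z$-computable $h$, there is some $a>A$ such that $d(y)=A$ for all $y \in [a,h(a)]$.

We fix a $\Delta^0_2$ function $d$ for which every finite set survives~$\emptyset$. It is built by finite extensions: for each pair $(A,e)$, take $a$ above $A$ and above the current domain, ask $\emptyset'$ whether $\Phi_e(a)$ halts, and extend $d$ with the value $A$ up to $a$, and also up to $\Phi_e(a)$ if it halts. Let $d(y,z)$ be a computable approximation, so that $d(y) = \lim_z d(y,z)$.

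We define a computable coloring $f$ and a family $\Kc$ simultaneously. The family $\Kc$ consists of the non-empty finite sets $A$ which are independent for $f$ and satisfy $|A| \leq \min A$. For $y<z$, let
\[
L(y,z) = \begin{cases} d(y,z) & \text{if } d(y,z) < y \text{ and } d(y,z) \in \Kc,\\ \emptyset & \text{otherwise,} \end{cases}
\]
and let $x<y<z$ be an edge of $f$ if $x \in L(y,z)$. This is a valid recursion on $z$, since $L(y,z)$ only involves values of $f$ below~$y$. Let $L(y) = \lim_z L(y,z)$. The idea of attaching new vertices to independent sets comes from Zykov's triangle-free graphs of large chromatic number~\cite{zykov}.

\begin{lemma}\label{lem:t2-free}
$f$ is $T_2$-free.
\end{lemma}
\begin{proof}
A copy of $T_2$ has three disjoint edges $C_0,C_1,C_2$ such that every triple meeting all three is an edge. Say $\max C_0 < \max C_1 < \max C_2$. Then the edge $C_0$ is included in $L(\max C_1,\max C_2)$, which is independent.
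\end{proof}

A family of finite sets is \emph{hitting} if, for any finitely many infinite sets $Y_1,\dots,Y_k \subseteq \NN$, one of its members meets every~$Y_j$. If the union of two families is hitting, then one of them is, since two lists of counterexamples can be concatenated.

\begin{lemma}\label{lem:hitting}
$\Kc$ is hitting.
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_k$ be infinite. By compactness, after shrinking them we may assume that $L(y)$ converges pointwise along $Y_j$ to some set~$L_j$. Each $L_j$ is finite: if $x \in L_j$, then $|L(y)| \leq x$ for almost all $y \in Y_j$. Choose $x_1<\dots<x_k$ above $k$ and above all the $L_j$, taking each $x_j \in Y_j$ so large that $x_i \notin L(x_j)$ and $L(x_i,x_j) = L(x_i)$ for all $i<j$. For $i<j<l$ we get $x_i \notin L(x_j) = L(x_j,x_l)$. So $\{x_1,\dots,x_k\} \in \Kc$.
\end{proof}

\subsection{Preserving a hitting family}

The next lemma is a form, for infinitely many requirements, of Patey's theorem~\cite{patey} that $\RT^2_2$ preserves some among finitely many hyperimmunities. Its proof uses the same disjunctive argument.

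\begin{lemma}\label{lem:survive}
Every $Z$-computable $g : [\NN]^2 \to 2$ has infinite homogeneous sets $U_0, U_1$ such that every finite set which survives $Z$ survives $U_0 \oplus Z$ or $U_1 \oplus Z$.
\end{lemma}
\begin{proof}
Let $\Mc$ be a countable $\omega$-model of $\WKL$ containing $Z$, in which every function is bounded by a $Z$-computable one. If some reservoir is homogeneous, take it for both sets. Otherwise, let $U_0,U_1$ be sufficiently generic for the forcing with triples in the proof of Proposition~\ref{prop:rt22}. As shown there, they are infinite and homogeneous.

Fix a set $A$ surviving $Z$ and two functionals $\Psi_0,\Psi_1$ relative to~$Z$. It suffices to show that, for some $i$, either $\Psi_i^{U_i}$ is partial or $d$ has constant value $A$ on $[a,\Psi_i^{U_i}(a)]$ for some $a>A$. For this, consider a triple $(\sigma_0,\sigma_1,X)$ in which $(\sigma_i,X)$ forces $\Psi_i$ total for both~$i$. For every $a$, each sub-reservoir of $X$ includes stems $\tau_0,\tau_1$, for colors 0 and~1 respectively, with $\Psi_i^{\sigma_i \cup \tau_i}(a)\halts$. By $\WKL$, there is a function $h \in \Mc$, with $h(a) \geq \min X$, such that every partition of $X \cap [0,h(a)]$ into two parts has a part including two such stems.

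Since $h$ is bounded by a $Z$-computable function, there is some $a>A$ such that $d$ has constant value $A$ on $[a,h(a)]$. Take a reservoir $Y \subseteq X$ indiscernible over $[0,h(a)]$, and partition $X \cap [0,h(a)]$ according to the value of $g$ on $\{x\} \times Y$. Suppose that the part of color $i$ includes $\tau_0$ and~$\tau_1$. Then $(\tau_i,Y)$ is a condition for color $i$, and extending side $i$ by it ensures that $\Psi_i^{U_i}(a) \leq h(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t2}]
Let $\Wc$ be the class of sets $Z$ such that the members of $\Kc$ surviving $Z$ form a hitting family. This is a weakness property, and $\emptyset \in \Wc$ by Lemma~\ref{lem:hitting}. It is preserved by $\WKL$, by the hyperimmune-free basis theorem. It is preserved by $\RT^2_2$, by Lemma~\ref{lem:survive} and the partition property of hitting families. So some $\omega$-model $\Mc \subseteq \Wc$ satisfies $\WKL + \RT^2_2$.

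Let $U \in \Mc$ be infinite. Some $A \in \Kc$ survives $U$ and contains a point $x \in U$. Applying survival to $h(a) = \min(U \cap [a,\infty))$, we get $y \in U$ with $y>A$ and $d(y)=A$. Then $L(y)=A$, so $\{x,y,z\}$ is an edge for all sufficiently large $z \in U$. Thus $f$ has no infinite independent set in $\Mc$, and $\Mc \not\models \BRT(T_2)$ by Lemma~\ref{lem:t2-free}.
\end{proof}

\end{document}
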